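\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Ps}{{\sf P}_\star}
\newcommand{\MCUT}{{\sf MaxCut}}
\newcommand{\MBIS}{{\sf MinBis}}
\newcommand{\bsig}{{\boldsymbol\sigma}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\bar t}
\newcommand{\bs}{\bar s}
\newcommand{\bT}{\bar T}
\newcommand{\sS}{{\sf S}}
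\newcommand{\sL}{{\sf L}}

\title{Maximum Cut on graphs of large girth:\\ arbitrary degrees, and the Parisi value up to $O(k^{-1/2})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph $G=(V,E)$ with arbitrary degrees $(d_v)$ and girth larger than $2r$, we construct a local algorithm of radius $O(r/\eta)$ that cuts, in expectation, at least
\[
\frac{|E|}{2}+\frac12\Big(\Ps\cos\frac{\pi}{r+1}-\eta\Big)\sum_{v}\sqrt{d_v}-O\Big(\sum_v d_v^{-1/2}\Big)
\]
edges, where $\Ps\approx0.763166$ is the Parisi constant. We also prove that the maximum cut of a random $k$-regular graph has at most $nk/4+n\Ps\sqrt{k/4}+O(n/\sqrt k)$ edges.

It follows that this maximum cut equals the Parisi prediction up to $O(n/\sqrt k)$ edges, and that a local algorithm finds it to the same accuracy. Both facts were known with error $n\,o_k(\sqrt k)$. It also follows that $\Ps$ is the optimal constant in Shearer's bound at large girth, for every distribution of large degrees. The lower bound extends to minimum bisection.
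\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices. We write $\partial v$ for the set of neighbors of $v$, and $d_v=|\partial v|$. A vector $\bsig\in\{-1,+1\}^V$ cuts $|E|/2-nU_G(\bsig)/2$ edges, where $U_G(\bsig)=\frac1n\sum_{uv\in E}\sigma_u\sigma_v$. As in \cite{EMS23}, we measure extremal cuts by
\[
\MCUT(G)=\max_{\bsig}\big(-U_G(\bsig)\big),\qquad \MBIS(G)=\max\Big\{U_G(\bsig):\ \sum_v\sigma_v=0\Big\}.
\]
For the uniformly random $k$-regular graph $G_{n,k}$, Dembo, Montanari and Sen \cite{DMS17} proved that both quantities equal $\Ps\sqrt k+o_k(\sqrt k)$ with high probability as $n\to\infty$. Here $\Ps$ is the ground state energy of the Sherrington--Kirkpatrick (SK) model, which has the following description \cite{AC17}.

\begin{definition}
For $\gamma:[0,1)\to\R_+$ non-decreasing, right-continuous and integrable, let $\Phi$ solve
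\begin{equation}\label{eq:pde}
\partial_t\Phi+\tfrac12\big(\partial_{xx}\Phi+\gamma(t)(\partial_x\Phi)^2\big)=0,\qquad \Phi(1,x)=|x|.
\end{equation}
Then $\Ps$ is the minimum over $\gamma$ of $\Phi(0,0)-\frac12\int_0^1t\gamma(t)\rmd t$.
\end{definition}

From now on $\gamma$ is the minimizer. We set $m=\partial_x\Phi$, $a=\partial_{xx}\Phi$, $b=\gamma m$ and $\nu(t)=\int_t^1\gamma$. The \emph{Parisi diffusion} is the solution of
\[
\rmd X_t=b(t,X_t)\rmd t+\rmd B_t,\qquad X_0=0.
\]

El Alaoui, Montanari and Sellke \cite[Theorem 1.7]{EMS23}, building on \cite{Mon21,EMS21}, gave local algorithms that reach $(\Ps-\eta)\sqrt{k-1}$ for both problems on locally treelike $k$-regular graphs, once the radius and then $k$ are large enough in terms of $\eta$. They assumed that $\gamma$ is strictly increasing. This has since been proved in preprints by H.-B.~Chen \cite{Che26} and by OpenAI \cite{OAI26a}; see Lopatto \cite{Lop26} for positive temperature. We record the facts that we use.

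\begin{theorem}[{\cite[Theorem 1.3 and Section 3.1]{Che26}, \cite[Section 4.2]{EMS23}}]\label{thm:input}
The function $\gamma$ is continuous and strictly increasing on $[0,1)$. The function $\Phi$ is continuous, and it is even and convex in $x$. For $t<1$ we have $|m|<1$, $m(t,\pm\infty)=\pm1$ and $a>0$. All $x$-derivatives of $m$ are bounded and continuous on $[0,T]\times\R$ for each $T<1$. Finally, for $t<1$,
\begin{equation}\label{eq:ident}
\E\,m(t,X_t)^2=t,\quad \E\,a(t,X_t)^2=1,\quad \E\,a(t,X_t)=\nu(t),\quad \int_0^1\nu=\int_0^1t\gamma(t)\rmd t=\Ps .
\end{equation}
\end{theorem}

The theorem of \cite{EMS23} is therefore unconditional. However, it is restricted to regular graphs, it needs a girth larger than the number of iterations, and it identifies only the leading order in $k$. The aim of this paper is to remove these three restrictions.

\begin{definition}
An algorithm is \emph{$L$-local} if it draws i.i.d.\ labels at the vertices and outputs at each $v$ a fixed measurable function of the labeled ball of radius $L$ around $v$. It is \emph{balanced} if $\P(\sigma_v=1)=1/2$ for all $v$.
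\end{definition}

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line, and subscripts indicate further dependence. Sums of powers of $d_v$ run over the non-isolated vertices. We allow signs $J_{uv}\in\{-1,+1\}$ on the edges, visible to the algorithm. The choice $J\equiv-1$ gives maximum cut, and $J\equiv+1$ gives minimum bisection.

\begin{theorem}\label{thm:main}
For all integers $r\ge2$ and $N\ge1$ there is a balanced $rN$-local algorithm such that, on every graph of girth larger than $2r$ and for all signs $J$,
\[
\E\sum_{uv\in E}J_{uv}\sigma_u\sigma_v\ \ge\ \Big(\Ps\cos\frac{\pi}{r+1}-\frac CN\Big)\sum_v\sqrt{d_v}-C\sum_v\frac1{\sqrt{d_v}}\,.
\]
\end{theorem}

No relation between the degrees, $n$, $r$ and $N$ is required. In particular, the radius may be much larger than the girth. Our second theorem is an upper bound with an error of the same order.

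\begin{theorem}\label{thm:upper}
For every $k\ge3$, with probability tending to one as $n\to\infty$,
\[
\MCUT(G_{n,k})\le\Ps\sqrt k+\frac{C}{\sqrt k}\,.
\]
The same holds after conditioning $G_{n,k}$ to have girth at least any fixed number.
\end{theorem}

In the setting of \cite{EMS23}, the two theorems give the following.

\begin{corollary}\label{cor:regular}
Let $k\ge3$ and $L\ge8$. There are balanced $L$-local algorithms with outputs $\bsig^1,\bsig^2$ and the following property. If $G$ is $k$-regular and at most $\eta n$ of its vertices lie on cycles of length at most $2L^{1/3}$, then
\begin{equation}\label{eq:regular}
\min\big\{\E\,U_G(\bsig^1),\,-\E\,U_G(\bsig^2)\big\}\ge\big(\Ps-CL^{-2/3}-C\eta\big)\sqrt k-\frac C{\sqrt k}\,.
\end{equation}
Moreover, with probability tending to one as $n\to\infty$,
\[
\big|\MCUT(G_{n,k})-\Ps\sqrt k\big|\le\frac C{\sqrt k},\qquad \MBIS(G_{n,k})\ge\MCUT(G_{n,k})-\frac C{\sqrt k},
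\]
and a local algorithm of radius $O(k^{3/2})$ attains $\MCUT(G_{n,k})$ up to $C/\sqrt k$.
\end{corollary}

Shearer \cite{She92} proved that $n\MCUT(G)\ge c\sum_v\sqrt{d_v}$ for triangle-free graphs. We obtain the best constant in this inequality for large girth and large degrees, whatever their distribution.

\begin{corollary}\label{cor:extremal}
Let $d$ be a bounded random positive integer. Consider sequences of graphs $G_n$ whose girth diverges and whose maximum degree is bounded, with degree distribution converging to the law of $d$. The infimum of $\liminf_n\MCUT(G_n)$ over these sequences differs from $\Ps\,\E\sqrt d$ by at most $C\,\E\,d^{-1/2}$.
\end{corollary}

The error $k^{-1/2}$ has the order of the first correction in the replica expansions of \cite{PT02,BP20}. It is also the order of $\sqrt k-\sqrt{k-1}$, so it cannot be improved for both of the usual normalizations $\Ps\sqrt k$ and $\Ps\sqrt{k-1}$. The bound on $\MBIS$ gives one direction of the conjecture of Zdeborov\'a and Boettcher \cite{ZB10}, that $\MBIS(G_{n,k})$ and $\MCUT(G_{n,k})$ have the same limit, up to this error.

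At fixed girth, Thompson, Parekh and Marwaha \cite{TPM22} sharpened the Gaussian wave bound of Lyons \cite{Lyo17}. For regular graphs of girth at least $2r$ and large degree, they obtain the constant $\frac2\pi\cos\frac\pi{r+1}$. Theorem~\ref{thm:main} gives a larger constant for every girth from $7$ on, and exceeds $2/\pi$ from girth $11$ on. The algorithm of \cite{EMS23} was extended to random constraint satisfaction problems in \cite{CHM23}, and its value is matched by a quantum algorithm in \cite{OAI26b}; these results concern the leading order in the degree. Polynomial rates for the dense SK model are obtained in \cite{HCKO26}, and upper bounds for small $k$ in \cite{Har25}.

As in \cite{Mon21,EMS21,EMS23}, our algorithm drives a martingale at each vertex to $\pm1$. The difference is that every vertex runs an \emph{exact} Parisi diffusion, and we choose only the correlations between the driving Brownian motions. No central limit theorem or rounding step is then needed. This viewpoint is close to Hessian ascent \cite{Sub21,JSS24} and to sticky Brownian rounding \cite{ABG20}. The correlations come from a weighted version of the vectors of \cite{TPM22}; vectors built from flows on irregular trees were used by Fan and Montanari \cite{FM17}. The upper bound starts from the interpolation method \cite{FL03,PT04}, in its form for prescribed degrees \cite{Sal16,LO17}. What is new there is the evaluation of the resulting bound to relative accuracy $1/k$. In both proofs, the terms of relative order $k^{-1/2}$ vanish by parity, and the main work is to control the next order as $t\to1$, where $\gamma$ and $a$ blow up.

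\begin{remark}
We do not compute $C$ or the coefficient of $k^{-1/2}$, so we obtain no new numerical bound for small degrees. Whether local algorithms are exactly optimal for fixed $k$, and the optimal local value asked for in \cite{EMS23}, remain open. We also do not improve the upper bound of \cite{DMS17} on $\MBIS(G_{n,k})$. Our algorithm solves a scalar stochastic differential equation at each vertex, and we do not analyze its numerical implementation.
\end{remark}

\paragraph{Organization of the paper.} Section~\ref{sec:alg} defines a family of algorithms and gives a formula for their value. Section~\ref{sec:est} contains the estimates on the Parisi diffusion that are shared by the two main proofs. Section~\ref{sec:lower} proves Theorem~\ref{thm:main}, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} and the corollaries.

\section{A general algorithm with correlated diffusions}\label{sec:alg}

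We write $\bt=1-t$, $\bs=1-s$, and so on. Primes denote derivatives in $x$, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable. By It\^o's formula and \eqref{eq:pde},
\begin{equation}\label{eq:ito}
\rmd\, m(t,X_t)=a\,\rmd B_t,\qquad \rmd\, a(t,X_t)=-\gamma a^2\,\rmd t+a'\,\rmd B_t .
\end{equation}
By \eqref{eq:ident}, the bounded martingale $m(t,X_t)$ converges to a uniformly random sign as $t\to1$.

\subsection{Algorithm definition}

Let $G$ have girth larger than $2r$. A family of \emph{weights} assigns to each ordered pair of neighbors a number $\theta_{uv}\in[0,1/2]$, in such a way that $\theta_u^*:=1-\sum_{v\in\partial u}\theta_{uv}\ge0$. Let $(e_z^\ell)_{z\in V,\,0\le\ell<r}$ be the standard basis of $\R^{nr}$. We define vector-valued messages by $\xi_u^0=\xi^0_{u\to v}=e_u^0$ and, for $0\le\ell\le r-2$,
\begin{equation}\label{eq:messages}
\xi_u^{\ell+1}=\sqrt{\theta_u^*}\,e_u^{\ell+1}+\sum_{z\in\partial u}J_{uz}\sqrt{\theta_{uz}}\,\xi^\ell_{z\to u},\qquad
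\xi^{\ell+1}_{u\to v}=\frac{\xi_u^{\ell+1}-J_{uv}\sqrt{\theta_{uv}}\,\xi^\ell_{v\to u}}{\sqrt{1-\theta_{uv}}}\,.
\end{equation}
Let $\beta_\ell=\sqrt{2/(r+1)}\,\sin\frac{\pi(\ell+1)}{r+1}$. Then $\sum_{\ell=0}^{r-1}\beta_\ell^2=1$ and $\sum_{\ell=0}^{r-2}\beta_\ell\beta_{\ell+1}=\kappa:=\cos\frac\pi{r+1}$. We set
\[
\xi_u=\sum_{\ell=0}^{r-1}\beta_\ell\,\xi_u^\ell,\qquad \rho_{uv}=\langle\xi_u,\xi_v\rangle .
\]

The label of a vertex $z$ consists of $r$ independent Brownian motions $W_z^\ell$. Together the labels form a Brownian motion $W$ in $\R^{nr}$. Let $t_j=j/N$. At step $j\in\{0,\dots,N-1\}$, the algorithm chooses weights as a function of the past, computes the vectors $\xi_u$, and solves
\[
\rmd X_u=b(s,X_u)\rmd s+\rmd B_u,\qquad \rmd B_u=\langle\xi_u,\rmd W\rangle,\qquad s\in[t_j,t_{j+1}),
\]
with $X_u(0)=0$. Its output is $\sigma_u=\lim_{s\to1}m(s,X_u(s))$. We write $a_u(s)=a(s,X_u(s))$, and we write $\rho_{uv}(s)$ for the inner product in use at time $s$.

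\subsection{Analysis on graphs of large girth}

\begin{proposition}\label{prop:vectors}
Each $\xi_u$ is a unit vector. For distinct $v,v'\in\partial u$,
\begin{gather}
\kappa\Big(\sqrt{\theta_{uv}}(1-\theta_{vu})+\sqrt{\theta_{vu}}(1-\theta_{uv})\Big)\le J_{uv}\rho_{uv}\le\kappa\Big(\sqrt{\theta_{uv}}+\sqrt{\theta_{vu}}\Big),\label{eq:rho1}\\
|\rho_{vv'}|\le2\Big(\sqrt{\theta_{uv}}+\sqrt{\theta_{vu}}\Big)\Big(\sqrt{\theta_{uv'}}+\sqrt{\theta_{v'u}}\Big).\label{eq:rho2}
\end{gather}
Each $X_u$ is a Parisi diffusion, each $\sigma_u$ is a uniformly random sign, and
\begin{equation}\label{eq:value}
\E\,\sigma_u\sigma_v=\int_0^1\E\big[\rho_{uv}(s)a_u(s)a_v(s)\big]\rmd s .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:messages}, $\xi^\ell_{v\to u}$ is a combination of vectors $e_z^{\ell-p}$, where $z$ is the endpoint of a non-backtracking path of length $p\le\ell$ that starts at $v$ and does not first step to $u$. Distinct non-backtracking paths of length at most $r$ from $u$ have distinct endpoints. Hence, for fixed $u$, the vectors $e_u^\ell$ and $\xi^\ell_{v\to u}$ ($v\in\partial u$, $\ell<r$) have disjoint supports. By induction on $\ell$ they are unit vectors. It follows that the $\xi_u^\ell$ are orthonormal, so $|\xi_u|=1$.

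For $v\in\partial u$ we have $\xi_v=\xi_v^{\rm out}+J_{uv}\sqrt{\theta_{vu}}\,\xi_v^{\rm in}$, where
\[
\xi_v^{\rm out}=\beta_0\xi^0_{v\to u}+\sqrt{1-\theta_{vu}}\sum_{\ell\ge1}\beta_\ell\xi^\ell_{v\to u},\qquad \xi_v^{\rm in}=\sum_{\ell\ge1}\beta_\ell\xi^{\ell-1}_{u\to v}
\]
have norm at most one. Expanding in the orthonormal system above gives
\[
J_{uv}\rho_{uv}=\sqrt{\theta_{uv}}\Big(\beta_0\beta_1+(\kappa-\beta_0\beta_1)\sqrt{1-\theta_{vu}}\Big)+\sqrt{\theta_{vu}}\Big(\beta_0\beta_1+(\kappa-\beta_0\beta_1)\sqrt{1-\theta_{uv}}\Big),
\]
which implies \eqref{eq:rho1}. Similarly, $\langle\xi_v^{\rm out},\xi_{v'}^{\rm out}\rangle=0$ and $|\langle\xi_v^{\rm out},\xi_{v'}^{\rm in}\rangle|\le\sqrt{\theta_{uv}/(1-\theta_{uv'})}\le\sqrt{2\theta_{uv}}$, which implies \eqref{eq:rho2}.

By L\'evy's characterization, each $B_u$ is a Brownian motion, and $\rmd\langle B_u,B_v\rangle=\rho_{uv}\rmd s$. The remaining claims follow from \eqref{eq:ito}.
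\end{proof}

On a $k$-regular graph, the constant weights $\theta_{uv}=1/k$ give the vectors of \cite{TPM22}. To reach $\Ps$ we will instead take $\theta_{uv}$ proportional to $a_v^2$. By Cauchy--Schwarz, this choice maximizes $\sum_va_v\sqrt{\theta_{uv}}$, and the maximum is close to $\sqrt{d_u}$ because $\E a_v^2=1$.

\section{Estimates on the Parisi diffusion}\label{sec:est}

\subsection{The Parisi PDE near the terminal time}

At time $t$ the relevant spatial scale is $\sqrt{\bt}$. The diffusion lies within this distance of the origin with probability of order $\bt$. The next lemma makes this precise. The monotone density in its proof is also used in \cite{Che26}, and related bounds on $\gamma$ and $\Phi$ appear in \cite{HCKO26}.

\begin{lemma}\label{lem:pde}
Let $D=a-\gamma(1-m^2)$. For $t\in[0,1)$ the following hold.
\begin{itemize}
\item[(a)] $D\ge0$.
\item[(b)] $\nu(t)\le\frac\pi2\bt^{1/2}$ and $\gamma(t)\le\frac\pi2\bt^{-1/2}$.
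\item[(c)] $|\partial_x^j(1-m^2)|+\bt^{1/2}|\partial_x^ja|\le C_j\bt^{-j/2}e^{-cx^2/\bt}$ for $j\ge0$. In particular, $a\le K\bt^{-1/2}$ for an absolute constant $K\ge1$.
\item[(d)] There is $c_0>0$ such that $\gamma(t)\ge c_0\bt^{-1/2}$ whenever $\bt\le c_0$.
\item[(e)] $\P(|X_t|\le\bt^{1/2})\ge c\bt$, and $\P(|X_t|\le y)\le Cy^2$ for $y\ge\bt^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:pde}, the Girsanov exponent of $X$ with respect to Brownian motion is $\int_0^t\gamma(s)\,\rmd\Phi(s,B_s)$. Integrating by parts, we find that $X_t$ has, for $t>0$, the density $p_t=e^{\gamma(t)\Phi(t,\cdot)}q_t$, where
\[
q_t(x)\ \propto\ e^{-x^2/2t}\,\E\Big[\exp\Big(-\int_0^t\Phi(s,B_s)\,\rmd\gamma(s)\Big)\,\Big|\,B_t=x\Big].
\]
The function $q_t$ is positive and even. It is log-concave by Pr\'ekopa's theorem, applied to time discretizations. Hence $q_t$ is non-increasing on $[0,\infty)$.

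\smallskip\noindent{\bf (a)} By \eqref{eq:ito} and the monotonicity of $\gamma$, for $t<s<1$,
\[
a(t,X_t)\ge\gamma(t)\,\E\Big[\int_t^sa^2\,\Big|\,X_t\Big]=\gamma(t)\,\E\big[m(s,X_s)^2-m(t,X_t)^2\,\big|\,X_t\big].
\]
Let $s\to1$, and use $p_t>0$ and the continuity of $D$.

\smallskip\noindent{\bf (b)} By (a), $\partial_x\big(\gamma\Phi+\frac12\log(1-m^2)\big)=-mD/(1-m^2)\le0$ for $x\ge0$. So $f=p_t\sqrt{1-m^2}$ is a non-increasing function of the variable $m\in[0,1)$. Chebyshev's integral inequality, Cauchy--Schwarz and \eqref{eq:ident} give
\[
\nu(t)=\E a=2\int_0^1\frac{f\,\rmd m}{\sqrt{1-m^2}}\le\pi\int_0^1f\,\rmd m=\frac\pi2\,\E\big[a\sqrt{1-m^2}\big]\le\frac\pi2\sqrt{\bt}.
\]
The case $t=0$ follows by continuity, and $\bt\gamma(t)\le\nu(t)$ gives the second claim. As a consequence,
\begin{equation}\label{eq:displ}
|X_t-X_s-(B_t-B_s)|\le\tfrac\pi2\sqrt{\bs}\qquad(s\le t\le1).
\end{equation}

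\smallskip\noindent{\bf (c)} We have $m(s,X_s)\to1$ on the event $\{X_1>0\}$. For $x\ge0$, \eqref{eq:displ} therefore gives
\[
1-m(t,x)\le2\P(X_1\le0\mid X_t=x)\le Ce^{-cx^2/\bt}.
\]
The function $1-m$ solves
\begin{equation}\label{eq:backward}
\partial_tF+\tfrac12F''+bF'=0 .
\end{equation}
Consider the cylinder $[t,t+\bt/2]\times[x-\sqrt{\bt},x+\sqrt{\bt}]$. After parabolic rescaling to unit size, the drift is bounded, by (b). The interior $W^{2,1}_p$ estimates \cite{Lie96}, applied to the equation and its $x$-derivatives, give
\begin{equation}\label{eq:interior}
|\partial_x^jF(t,x)|\le C_j\bt^{-j/2}\sup_{\rm cylinder}|F|
\end{equation}
for solutions of \eqref{eq:backward}, provided that the rescaled drift has $j-1$ bounded $x$-derivatives. Since $b=\gamma m$, this proviso holds by induction on $j$. Taking $F=1-m$ proves (c).

\smallskip\noindent{\bf (d)} We have $1=\E a(s,X_s)^2\le K\bs^{-1/2}\nu(s)$. For $\bs=(\pi K)^2\bt\le1$ this gives
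\[
\pi\sqrt{\bt}\le\nu(s)\le\tfrac\pi2\sqrt{\bt}+(\pi K)^2\bt\,\gamma(t).
\]

\smallskip\noindent{\bf (e)} Let $\pi_s=\P(|X_s|\le\sqrt{\bs}/2K)$. For $|z|\le|x|$ we have $p_s(x)\le e^{\gamma(s)|x|}p_s(z)$. Averaging over $|z|\le\sqrt{\bs}/2K$ and using (b), we get $\E e^{-cX_s^2/\bs}\le C\pi_s$. By (c), $\bs=\E(1-m^2)\le C\pi_s$. Conversely, $|m|\le1/2$ on the event that defines $\pi_s$, so $\pi_s\le\frac43\bs$.

Finally, let $\sqrt{\bt}\le y<1$ and choose $\bs=y^2$. Then $\P(|X_t|\le y\mid X_s)\le Ce^{-cX_s^2/\bs}$ by \eqref{eq:displ}, and the second claim follows.
\end{proof}

Let $w_t(x)=1/\cosh(c_0x/\sqrt{\bt})$. By part (e), $\E w_t(X_t)\le C\bt$. We write
\[
f\in\alpha\cW_t\qquad\text{if}\qquad|\partial_x^jf|\le C_j\,\alpha\,\bt^{-j/2}w_t\quad\text{for all }j\ge0 .
\]
Thus $w_t\in\cW_t$, and $a(t,\cdot),D(t,\cdot)\in\bt^{-1/2}\cW_t$. Differentiation multiplies $\alpha$ by $\bt^{-1/2}$. Under products the factors $\alpha$ multiply, and multiplication by $m(t,\cdot)$ leaves $\alpha$ unchanged.

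Let $P_{s,t}f(x)=\E[f(X_t)\mid X_s=x]$. As a function of $(s,x)$ it solves \eqref{eq:backward}. Since $b$ is odd, $P_{s,t}$ preserves parity.

\begin{lemma}\label{lem:semigroup}
If $f\in\cW_t$ and $s\le t$, then $P_{s,t}f\in(\bt/\bs)\,\cW_s$.
\end{lemma}

\begin{proof}
By \eqref{eq:displ},
\begin{equation}\label{eq:short}
P_{s,t}w_t\le C_1w_t\le C_1w_s\qquad\text{whenever }\bt\le\bs\le4\bt .
\end{equation}
In this range of times, Lemma~\ref{lem:pde} and Gr\"onwall's inequality show that the $j$-th derivative of the flow $X_s\mapsto X_t$ is at most $C_j\bt^{(1-j)/2}$ for $j\ge1$. The lemma follows for $\bs\le4\bt$. For larger $\bs$, \eqref{eq:interior} reduces it to the bound $F_s\le C(\bt/\bs)w_s$, where $F_s=P_{s,t}w_t$. By \eqref{eq:short}, it is enough to treat $\bs=2^j\bt\le1/2$.

Let $j\ge1$, and let $s_-<s<s_+$ be given by $\bs_-=2\bs$ and $\bs_+=\bs/2$. For $|x|\le R\sqrt{\bs}$, the parabolic Harnack inequality \cite{Lie96} and Lemma~\ref{lem:pde}(e) give
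\[
F_s(x)\le C_R\inf_{|y|\le\sqrt{\bs_-}}F_{s_-}(y)\le C_R\frac{\E F_{s_-}(X_{s_-})}{c\,\bs}=C_R\frac{\E w_t(X_t)}{c\,\bs}\le C'_R\frac{\bt}{\bs}\,.
\]
Choose $R$ so that $2C_1w_{s_+}(x)\le w_s(x)$ for $|x|\ge R\sqrt{\bs}$, and let $A=\max\{1,C_R'\cosh(c_0R)\}$. We show by induction on $j$ that $F_s\le A(\bt/\bs)w_s$. The case $j=0$ is clear. For $|x|\le R\sqrt{\bs}$ the claim is the last display. For $|x|\ge R\sqrt{\bs}$, the induction hypothesis and \eqref{eq:short} give $F_s\le2C_1A(\bt/\bs)w_{s_+}\le A(\bt/\bs)w_s$.
\end{proof}

\subsection{Perturbed diffusions}

Fix $t<1$. We consider It\^o processes on $[0,t]$, started at zero, of the form
\[
\rmd Y_i=\big(b(s,Y_i)+e_i\big)\rmd s+\rmd M_i,\qquad \rmd\langle M_i,M_j\rangle=({\bf 1}_{i=j}+e_{ij})\,\rmd s,
\]
where the $M_i$ are continuous martingales and the errors $e_i,e_{ij}$ are adapted.

\begin{lemma}\label{lem:product}
Suppose that $\sqrt{\bs}\,|e_i|+|e_{ij}|\le C\sqrt{\lambda/\bs}$ for $i,j\le p$, where $\lambda\le C\bt$. Then $\E\prod_{i\le p}w_t(Y_i(t))\le C_p\bt^{\,p}$. If $f_1,\dots,f_p\in\cW_t$ and one of them is odd, then
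\[
\Big|\E\prod_{i\le p}f_i(Y_i(t))\Big|\le C_p\,\bt^{\,p}\sqrt{\lambda/\bt}\,.
\]
\end{lemma}

\begin{proof}
Let $y(s)=\bs^{-p}\,\E\prod_iw_s(Y_i(s))$, and apply It\^o's formula to $\prod_iP_{s,t}f_i(Y_i(s))$. By \eqref{eq:backward}, only the errors contribute to the drift. Lemma~\ref{lem:semigroup} gives, for any $f_i\in\cW_t$,
\[
\Big|\E\prod_if_i(Y_i(t))-\prod_i\E f_i(X_t)\Big|\le C_p\,\bt^{\,p}\int_0^t\sqrt\lambda\,\bs^{-3/2}y(s)\,\rmd s .
\]
The same holds with $t$ replaced by any earlier time. We have $\int_0^t\sqrt\lambda\,\bs^{-3/2}\rmd s\le2\sqrt{\lambda/\bt}\le C$. Taking $f_i=w_t$, Gr\"onwall's inequality gives $y\le C_p$. The second claim follows because $\E f(X_t)=0$ for odd $f$.
\end{proof}

\begin{lemma}\label{lem:average}
Consider at most $d$ processes, where $d\bt\ge1$. Suppose that $e_{ii}=0$, $|e_i|\le C\sqrt{\lambda_i}/\bs$ and $|e_{ij}|\le C\sqrt{\lambda_i\lambda_j}/\bs$, where $\lambda_i\le C\bt$. Let $\lambda\ge\max\{\frac1d,\frac1d\sum_i\lambda_i\}$. Then, for $f\in\cW_t$ and $q\ge1$,
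\[
\Big\|\frac1d\sum_iw_t(Y_i(t))\Big\|_q\le C_q\bt,\qquad \Big\|\frac1d\sum_i\big(f(Y_i(t))-\E f(X_t)\big)\Big\|_q\le C_q\sqrt{\lambda\bt}\,.
\]
\end{lemma}

\begin{proof}
We may assume that $q$ is an even integer. Write $w_i=w_s(Y_i(s))\le1$. Lemma~\ref{lem:product} applies to every tuple of distinct indices. Expanding the $q$-th power therefore gives, for $\alpha_i\ge0$,
\[
\Big\|\sum_i\alpha_iw_i\Big\|_q\le C_q\Big(\bs\sum_i\alpha_i+\max_i\alpha_i\Big).
\]
Let $Z_0=\frac1d\sum_iw_i$ and $Z_1=\frac1d\sum_i\sqrt{\lambda_i}\,w_i$. Since $1/d\le\bs$ and $\sqrt{\lambda_i}/d\le C\bs/\sqrt d$, we obtain $\|Z_0\|_q\le C_q\bs$ and $\|Z_1\|_q\le C_q\bs\sqrt\lambda$. This proves the first claim.

By Lemma~\ref{lem:semigroup}, the drift of $\frac1d\sum_iP_{s,t}f(Y_i(s))$ is at most $C\bt\,\bs^{-5/2}Z_1$ in absolute value. Its quadratic variation grows at rate at most $C\bt^2\bs^{-3}(Z_0/d+Z_1^2/\bs)$. The $L^q$ norm of the first quantity is at most $C_q\sqrt\lambda\,\bt\,\bs^{-3/2}$, and the $L^{q/2}$ norm of the second is at most $C_q\lambda\bt^2\bs^{-2}$. We integrate over $s\le t$ and apply the Burkholder--Davis--Gundy inequality.
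\end{proof}

\section{The weights and the value of the algorithm}\label{sec:lower}

\subsection{Choosing the weights}

We call an edge $uv$ \emph{active} at step $j$ if $\min(d_u,d_v)\,\bt_{j+1}\ge4K^2$. An active edge was active at all earlier steps, and no edge is active at the last step. At step $j$, let $\partial_ju$ be the set of neighbors joined to $u$ by an active edge, and let $\pi_u=1-|\partial_ju|/d_u$. We set
\[
S_u=\pi_u+\frac1{d_u}\sum_{v\in\partial_ju}a_v(t_j)^2,\qquad \theta_{uv}=\frac{a_v(t_j)^2\,{\bf 1}\{v\in\partial_ju\}}{d_u\max(S_u,1/2)}\,.
\]
These are valid weights, because $a_v(t_j)^2\le K^2/\bt_j$. In one step, $X_u$ uses only labels, degrees and states within distance $r-1$ of $u$. Hence the algorithm is $rN$-local, and it is balanced by Proposition~\ref{prop:vectors}.

We will use the notation
\[
\Sigma_\pm=\sum_ud_u^{\pm1/2},\qquad \lambda_{uv}=\frac1{d_u}+\frac1{d_v},\qquad \Lambda_u=\frac1{d_u}\sum_{v\in\partial u}\lambda_{uv}\ \ge\frac1{d_u}\,.
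\]
Since $d_u^{-1/2}d_v^{-1}\le d_u^{-3/2}+d_v^{-3/2}$, we have
\begin{equation}\label{eq:sum}
\sum_u\sum_{v\in\partial u}\frac{\lambda_{uv}}{\sqrt{d_u}}=\sum_u\sqrt{d_u}\,\Lambda_u\le3\Sigma_- .
\end{equation}
The main step is to bound the integrand of \eqref{eq:value} at the times $t_j$.

\begin{proposition}\label{prop:gain}
For $j\le N-2$ and $t=t_j$,
\[
\E\sum_{uv\in E}J_{uv}\rho_{uv}(t)a_u(t)a_v(t)\ge\kappa\,\nu(t)\,\Sigma_+-C\bt^{-3/4}\Big(\Sigma_-+\frac{\Sigma_+}N\Big).
\]
\end{proposition}

We first check that the lemmas of Section~\ref{sec:est} apply. By Proposition~\ref{prop:vectors}, for distinct $v,v'\in\partial u$ and all $s$,
\begin{equation}\label{eq:rhobd}
|\rho_{uv}(s)|\le C\sqrt{\lambda_{uv}/\bs},\qquad|\rho_{vv'}(s)|\le C\sqrt{\lambda_{uv}\lambda_{uv'}}/\bs .
\end{equation}
If $uv$ is active at step $j$, then $\lambda_{uv}\le\bt_{j+1}$. So Lemma~\ref{lem:product} applies to $(X_u,X_v)$ up to time $t_{j+1}$, with $\lambda=\lambda_{uv}$. Next, $a(t,\cdot)^2\in\bt^{-1}\cW_t$ and $\E a(t,X_t)^2=1$. Lemma~\ref{lem:average}, applied to $(X_v)_{v\in\partial_ju}$, therefore gives at step $j$
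\begin{equation}\label{eq:Sconc}
\|S_u-1\|_8\le C\sqrt{\Lambda_u/\bt_j}\,.
\end{equation}

The driving noises of two neighbors have correlation of order $\sqrt{\lambda_{uv}}$. The next lemma shows that the covariance of the even functions $a_u$ and $a_v^2$ is of second order.

\begin{lemma}\label{lem:cov}
If $uv$ is active at step $j$ and $t=t_j$, then $|\E[a_u(t)(a_v(t)^2-1)]|\le C\bt^{-3/4}\,\Xi_{uv}$, where
\[
\Xi_{uv}=\lambda_{uv}+\sqrt{\Lambda_u/d_u}+\sqrt{\Lambda_v/d_v}+\sqrt{\lambda_{uv}/N}\,.
\]
\end{lemma}

\begin{proof}
Let $F_s=P_{s,t}\,a(t,\cdot)\in\bt^{1/2}\bs^{-1}\cW_s$ and $A_s=P_{s,t}\,a(t,\cdot)^2\in\bs^{-1}\cW_s$. Both functions are even. The processes $F_s(X_u)$ and $A_s(X_v)$ are martingales, so
\begin{equation}\label{eq:cov}
\E\big[a_u(t)(a_v(t)^2-1)\big]=\int_0^t\E\big[\rho_{uv}(s)F_s'(X_u)A_s'(X_v)\big]\rmd s .
\end{equation}
For $s\in[t_i,t_{i+1})$ with $i<j$, write
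\[
J_{uv}\rho_{uv}(s)=\kappa\Big(\frac{a_v(s)}{\sqrt{d_u}}+\frac{a_u(s)}{\sqrt{d_v}}\Big)+{\rm Err}_s .
\]
By \eqref{eq:rho1}, with $S_u$ and $S_v$ taken at step $i$,
\[
|{\rm Err}_s|\le C\Big(\frac{\lambda_{uv}}{\bs}\Big)^{3/2}+C\sum_{z\in\{u,v\}}\Big(\frac{|S_z-1|}{\sqrt{d_z\bs}}+\sqrt{\lambda_{uv}}\,|a_z(s)-a_z(t_i)|\Big).
\]
By \eqref{eq:ito}, Lemma~\ref{lem:pde} and $1/N\le\bs$, we have $\|a_z(s)-a_z(t_i)\|_8\le CN^{-1/2}/\bs$. Together with \eqref{eq:Sconc}, this gives $\|{\rm Err}_s\|_8\le C\,\Xi_{uv}/\bs$. Lemma~\ref{lem:product} gives
\[
\|F_s'(X_u)A_s'(X_v)\|_{8/7}\le C\bt^{1/2}\bs^{-3}\,\bs^{7/4}.
\]
By H\"older's inequality, ${\rm Err}_s$ contributes at most $C\,\Xi_{uv}\bt^{1/2}\bs^{-9/4}$ to the integrand of \eqref{eq:cov}.

The two remaining terms are products of an odd function of $X_u$ and an odd function of $X_v$. By the second part of Lemma~\ref{lem:product}, they contribute at most
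\[
C\sqrt{\lambda_{uv}}\;\bt^{1/2}\bs^{-7/2}\cdot\bs^2\sqrt{\lambda_{uv}/\bs}=C\lambda_{uv}\bt^{1/2}\bs^{-2}.
\]
Integrating over $s\le t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
All quantities are taken at time $t$. By \eqref{eq:rho1}, the sum to be bounded is at least
\begin{equation}\label{eq:two}
\kappa\sum_u\sum_{v\in\partial_ju}a_ua_v\sqrt{\theta_{uv}}-\kappa\sum_u\sum_{v\in\partial_ju}a_ua_v\sqrt{\theta_{uv}}\,\theta_{vu}.
\end{equation}
By Lemma~\ref{lem:product}, a term of the second sum has expectation at most
\[
Cd_u^{-1/2}d_v^{-1}\,\E[a_u^3a_v^2]\le Cd_u^{-1/2}\lambda_{uv}\bt^{-1/2}.
\]
By \eqref{eq:sum}, these terms add up to at most $C\bt^{-1/2}\Sigma_-$.

For the first sum, we use the elementary inequality $S/\sqrt{\max(S,1/2)}\ge1+\frac12(S-1)-(S-1)^2$, valid for $S\ge0$. It gives
\[
\sum_{v\in\partial_ju}a_ua_v\sqrt{\theta_{uv}}=\sqrt{d_u}\,a_u\frac{S_u-\pi_u}{\sqrt{\max(S_u,1/2)}}\ge\sqrt{d_u}\,a_u\Big(1+\frac{S_u-1}2-(S_u-1)^2-\sqrt2\,\pi_u\Big).
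\]
We take expectations term by term. The first term gives $\sqrt{d_u}\,\nu(t)$. For the third, \eqref{eq:Sconc} and $\|a_u\|_{4/3}\le C\bt^{1/4}$ give $\E[a_u(S_u-1)^2]\le C\Lambda_u\bt^{-3/4}$. An inactive edge has $\lambda_{uv}\ge c\bt_{j+1}\ge c\bt/2$. Hence $\pi_u\le C\Lambda_u/\bt$ and $\pi_u\E a_u\le C\Lambda_u\bt^{-1/2}$. By \eqref{eq:sum}, the third and fourth terms cost at most $C\bt^{-3/4}\Sigma_-$ in total.

By Lemma~\ref{lem:cov}, the second term costs at most $C\bt^{-3/4}\sum_u\sum_{v\in\partial u}d_u^{-1/2}\Xi_{uv}$. Using $1/d_u\le\min(\Lambda_u,\lambda_{uv})$, we have
\[
\frac{\Xi_{uv}}{\sqrt{d_u}}\le\frac{2\lambda_{uv}+\Lambda_u+1/N}{\sqrt{d_u}}+\frac{\lambda_{uv}+\Lambda_v}{\sqrt{d_v}}\,.
\]
By \eqref{eq:sum}, the sum of these quantities is at most $C\Sigma_-+\Sigma_+/N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $uv$ be active at step $j$, so that $\bt_j\le2\bt_{j+1}$. During this step, the drift of $a_ua_v$ is $-\gamma a_ua_v(a_u+a_v)+\rho_{uv}a'(s,X_u)a'(s,X_v)$. Its absolute value is at most $C\bs^{-2}w_s(X_u)w_s(X_v)$, which has expectation at most $C$ by Lemma~\ref{lem:product}. The coefficient $\rho_{uv}$ is determined at time $t_j$ and is bounded as in \eqref{eq:rhobd}. Therefore, for $s\in[t_j,t_{j+1})$,
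\[
\big|\E\big[\rho_{uv}(s)\big(a_u(s)a_v(s)-a_u(t_j)a_v(t_j)\big)\big]\big|\le\frac CN\sqrt{\lambda_{uv}/\bt_j}\,.
\]
Inactive edges have $\rho_{uv}=0$ by \eqref{eq:rho1}, and $\sum_{uv\in E}\sqrt{\lambda_{uv}}\le\Sigma_+$. From \eqref{eq:value} and Proposition~\ref{prop:gain} we obtain
\[
\E\sum_{uv\in E}J_{uv}\sigma_u\sigma_v\ge\frac1N\sum_{j=0}^{N-2}\Big(\kappa\,\nu(t_j)\Sigma_+-C\bt_j^{-3/4}\Big(\Sigma_-+\frac{\Sigma_+}N\Big)\Big).
\]
Since $\nu$ is decreasing and bounded, \eqref{eq:ident} gives $\frac1N\sum_{j\le N-2}\nu(t_j)\ge\Ps-C/N$. Also $\frac1N\sum_{j\le N-2}\bt_j^{-3/4}\le4$. This proves the theorem.\qed

\section{The upper bound for random regular graphs}\label{sec:upper}

Let $\eps=k^{-1/2}$. For a Lipschitz function $f$ on $\R^p$, define
\[
\cE[f]=\sup_u\E\Big[f(x(1))-\frac12\int_0^1\gamma|u|^2\rmd t\Big],\qquad \rmd x=\gamma u\,\rmd t+\rmd B,\quad x(0)=0,
\]
where $B$ is a $p$-dimensional Brownian motion and $u$ ranges over bounded progressively measurable controls. The bound involves a star term and an edge term:
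\[
\sS=\cE\Big[\max_{\sigma=\pm1}\sum_{i=1}^k|x_i+\eps\sigma|\Big],\qquad \sL=\cE\Big[\max_{\sigma=\pm1}\big(\sigma x_1+|x_2+\eps\sigma|\big)\Big].
\]

\begin{proposition}\label{prop:interp}
For the $k$-regular configuration model $G_n$, we have $\limsup_n\eps\,\E\,\MCUT(G_n)\le\sS-\frac k2\sL$.
\end{proposition}

\begin{proposition}\label{prop:edge}
For large $k$, $\ \sL\ge\Phi(0,0)+\Phi(0,\eps)+\frac{\eps^2}2\int_0^1\E D(t,X_t)\rmd t-C\eps^4$.
\end{proposition}

\begin{proposition}\label{prop:star}
For large $k$, $\ \sS\le\Phi(0,0)-\frac12\nu(0)+k\,\Phi(0,\eps)+C\eps^2$.
\end{proposition}

\subsection{Interpolation}

Proposition~\ref{prop:interp} is a replica symmetry breaking bound of the type proved in \cite{LO17}. We give a proof, following the random walk argument of Salez \cite{Sal16}.

\begin{proof}[Proof of Proposition~\ref{prop:interp}]
Truncating a control at norm ${\rm Lip}(f)$ does not decrease its payoff. Hence $\cE[f]$ is continuous in $\gamma\in L^1$. We may therefore replace $\gamma$, in this proof only, by a step function with values $0<\gamma_1<\dots<\gamma_p$ on intervals of lengths $\delta_1,\dots,\delta_p$.

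Fix $\beta>\gamma_p$. Let $(v_\alpha)_{\alpha\in\mathbb N^p}$ be the Ruelle probability cascade with parameters $\gamma_\ell/\beta$. Let $x_i(\alpha)$, independently for each $i$, be a sum of independent centered Gaussians of variances $\delta_1,\dots,\delta_p$ attached to the vertices on the path from the root to $\alpha$. Then
\[
\frac1\beta\,\E\log\sum_\alpha v_\alpha e^{\beta f(x(\alpha))}=\cE[f].
\]
Indeed, both sides are computed by composing the maps $f\mapsto\gamma_\ell^{-1}\log\E e^{\gamma_\ell f(\cdot+\sqrt{\delta_\ell}Z)}$, with $Z$ standard Gaussian; see \cite[Theorem 2.9]{Pan13} for the left side and \cite{BD98} for the right. In particular, $\cE$ is additive over functions of disjoint sets of coordinates.

Take $n$ main spins with $k$ half-edges each, and $nk$ auxiliary spins $\tau_i$ with one half-edge each. Let $s_y$ be the spin that carries the half-edge $y$. For a partial matching $\mathfrak m$ of the half-edges, set
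\[
F(\mathfrak m)=\frac1\beta\,\E\log\sum_\alpha v_\alpha\sum_{\rm spins}\exp\Big(\beta\sum_ix_i(\alpha)\tau_i-\beta\eps\sum_{yz\in\mathfrak m}s_ys_z\Big).
\]
With $\langle\cdot\rangle$ denoting the Gibbs average, adding an edge $yz$ changes $F$ by
\[
\Delta(y,z)=\frac1\beta\log\cosh(\beta\eps)-\frac1\beta\sum_{j\ge1}\frac{\tanh^j(\beta\eps)}j\,\E\langle s_ys_z\rangle^j .
\]
This is a constant minus a positive semidefinite kernel, and $|\Delta|\le\eps$. Let $F(i,j,l)$ be the average of $F$ over matchings with $i$ main--main edges, $j$ auxiliary--auxiliary edges and $l$ mixed edges. Suppose that at least $\delta\ge2$ half-edges of each kind are unmatched. Test the kernel against the difference of the uniform laws on these two sets. This gives
\[
\tfrac12F(i+1,j,l)+\tfrac12F(i,j+1,l)\le F(i,j,l+1)+2\eps/\delta,
\]
where the last term accounts for sampling without replacement.

Let $\delta=\lceil n^{2/3}\rceil$, and start from $(0,0,nk-3\delta)$. Repeatedly decrease $l$ by one and increase $i$ or $j$ by one according to a fair coin. Stop when $l=0$ or $|i-j|=\delta$. Each step increases the expectation of $F$ by at most $2\eps/\delta$. The second stopping condition occurs with probability $o(1)$. Since $|F|=O(n)$ and $|\Delta|\le\eps$, we conclude that
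\[
F(nk/2,nk/2,0)\le F(0,0,nk)+o(n).
\]
Compare the sums over spins with their largest terms, and use additivity and the symmetry $x_i\mapsto-x_i$. The left side is then at least $\eps n\,\E\,\MCUT(G_n)+\frac{nk}2\sL$, while $F(0,0,nk)\le n\sS+n(k+1)\beta^{-1}\log2$. Let $n\to\infty$ and then $\beta\to\infty$.
\end{proof}

\subsection{The edge term}

Let $\cL\Psi=\partial_t\Psi+\frac12\sum_i\partial_i^2\Psi+\frac\gamma2|\nabla\Psi|^2$. For any control and any $t_1<t_2<1$, It\^o's formula gives, for the smooth Lipschitz functions $\Psi$ below,
\begin{equation}\label{eq:verif}
\E\Big[\Psi(t_2,x(t_2))-\Psi(t_1,x(t_1))-\int_{t_1}^{t_2}\frac\gamma2|u|^2\Big]=\E\int_{t_1}^{t_2}\Big(\cL\Psi-\frac\gamma2|u-\nabla\Psi|^2\Big).
\end{equation}
We will pass to the limit $t_2\to1$ by continuity. Define an even function $g$ and an odd function $h$ by
\[
\Phi(t,x\pm\eps)=g(t,x)\pm h(t,x).
\]
By \eqref{eq:pde},
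\begin{equation}\label{eq:gh}
\partial_th+\tfrac12h''+\gamma g'h'=0,\qquad\partial_tg+\tfrac12g''+\tfrac\gamma2(g'^2+h'^2)=0 .
\end{equation}
Fix $T$ by $\bT=k^{-2/3}$, so that $\bT^{3/2}=\eps^2$. For $t\le T$ we have $\eps\le\sqrt{\bt}$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
h'\in\eps\bt^{-1/2}\cW_t,\qquad h'-\eps a,\ g'-m\in\eps^2\bt^{-1}\cW_t,\qquad kh'^2-a^2\in\eps^2\bt^{-2}\cW_t .
\end{equation}
We will meet coordinates $x_i$ with drift $\gamma\big(g'(x_i)+\zeta h'(x_i)\big)$, where $\zeta$ is adapted and $|\zeta|\le1$. (We omit time arguments when they are clear.) By \eqref{eq:taylor}, this drift equals $b(s,x_i)+e_i$, where
\begin{equation}\label{eq:ei}
e_i=\gamma\,\eps\,\zeta\,a(s,x_i)+O(\eps^2\bs^{-3/2}),\qquad|e_i|\le C\eps/\bs\qquad(s\le T).
\end{equation}
Moreover, \eqref{eq:gh} gives $\rmd\,h(s,x_i)=\gamma\zeta h'^2\rmd s+h'\rmd B_i$. For fixed $t\le T$, we use the even functions
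\[
A_s=P_{s,t}\,a(t,\cdot)^2\in\bs^{-1}\cW_s,\qquad F_s=P_{s,t}\,D(t,\cdot)\in\bt^{1/2}\bs^{-1}\cW_s .
\]

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Let $Z=x_1+h(t,x_2)$ and $\Psi=\Phi(t,Z)+g(t,x_2)$. At $t=1$, $\Psi$ is the function that defines $\sL$. By \eqref{eq:pde} and \eqref{eq:gh}, $\cL\Psi=\frac12h'(x_2)^2D(t,Z)$, which is non-negative. The control $u=\nabla\Psi$ in \eqref{eq:verif} gives
\begin{equation}\label{eq:edge1}
\sL\ge\Phi(0,0)+\Phi(0,\eps)+\frac12\int_0^T\E\big[h'(x_2)^2D(t,Z)\big]\rmd t .
\end{equation}
Under this control, $x_2$ satisfies \eqref{eq:ei} with $\zeta=m(s,Z)$, and
\[
\rmd Z=(1+h'^2)\,b(s,Z)\rmd s+\rmd B_1+h'\rmd B_2 .
\]
So Lemma~\ref{lem:product} applies to $(x_2,Z)$ with $\lambda=\eps^2$. The drift of $A_s(x_2)F_s(Z)$ is
\begin{align*}
&e_2A_s'F_s+h'A_s'F_s'+h'^2A_s\big(\tfrac12F_s''+bF_s'\big)\\
&\qquad=\gamma\eps\,(aA_s')(x_2)\,(mF_s)(Z)+(h'A_s')(x_2)\,F_s'(Z)+O\big(\eps^2\bt^{1/2}\bs^{-4}w_s(x_2)w_s(Z)\big).
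\end{align*}
The first two terms on the right are products of odd functions, of size $\eps\bt^{1/2}\bs^{-7/2}$. By Lemma~\ref{lem:product}, all three terms have expectation $O(\eps^2\bt^{1/2}\bs^{-2})$. Since $A_0(0)=1$, integration gives
\[
\E\big[a(t,x_2)^2D(t,Z)\big]=\E D(t,X_t)+O(\eps^2\bt^{-1/2}).
\]
By \eqref{eq:taylor} and Lemma~\ref{lem:product}, replacing $a^2$ by $kh'^2$ produces an error of the same order. Finally, $\int_T^1\E D(t,X_t)\rmd t\le\int_T^1\nu\le C\eps^2$. We substitute these estimates in \eqref{eq:edge1}.
\end{proof}

\subsection{The star term}

Let $H=\sum_{i\le k}h(t,x_i)$ and $Q=\sum_{i\le k}h'(t,x_i)^2$. The function that defines $\sS$ is $|H|+\sum_ig(1,x_i)$, with $H$ taken at $t=1$. For any smooth $\varphi$, \eqref{eq:gh} gives
\begin{equation}\label{eq:ansatz}
\cL\Big(\varphi(t,H)+\sum_ig(t,x_i)\Big)=\partial_t\varphi+\frac Q2\Big(\varphi''-\gamma(1-\varphi'^2)\Big).
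\end{equation}
On $[0,T]$, let $\Psi$ be the function on the left with $\varphi=\Phi-\nu/2$. Then $\partial_t\varphi=-D/2$, and
\[
\cL\Psi=R_t:=\tfrac12(Q_t-1)D(t,H_t).
\]
Let $\P^0$ be the law of $x$ on $[0,T]$ under the control $u=\nabla\Psi$. Under $\P^0$, each $x_i$ satisfies \eqref{eq:ei} with $\zeta=m(s,H)$, and
\[
\rmd H=Q\,b(s,H)\rmd s+\sum_ih'(x_i)\rmd B_i .
\]
In the next two lemmas, all norms are taken under $\P^0$. Lemma~\ref{lem:average} applies to $(x_i)$ with $d=k$ and $\lambda_i=\lambda=\eps^2$. Together with \eqref{eq:taylor}, it gives for $t\le T$
\begin{equation}\label{eq:Q}
\Big\|Q_t-\frac1k\sum_ia(t,x_i)^2\Big\|_q\le C_q\eps^2\bt^{-1},\qquad\|Q_t-1\|_q\le C_q\eps\,\bt^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:H}
For $t\le T$ we have $\E^0w_t(H_t)\le C\bt$. For every $\alpha>0$ we have $\E^0\exp(\alpha|Q_t-1|\log k)\le C_\alpha$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:semigroup}, the drift of $P_{s,t}w_t(H_s)$ is at most $C\bt\,\bs^{-2}|Q_s-1|\,w_s(H_s)$ in absolute value. Let $z=\sqrt{\bT/\bs}$. By \eqref{eq:Q} and $\eps^4=\bT^3$,
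\[
\E^0\big[|Q_s-1|w_s(H_s)\big]\le z\,\E^0w_s(H_s)+z^{-3}\E^0(Q_s-1)^4\le z\big(\E^0w_s(H_s)+C\bs\big).
\]
Thus $y(t)=\E^0w_t(H_t)/\bt$ satisfies $y(t)\le C+C\int_0^t\bT^{1/2}\bs^{-3/2}(1+y(s))\rmd s$. Gr\"onwall's inequality proves the first claim.

For the second claim, note that the processes $\int{\rm sign}(x_i)\rmd B_i$ are independent Brownian motions. By \eqref{eq:ei}, Tanaka's formula and the comparison theorem for reflected diffusions, the $|x_i|$ dominate independent copies of $|Y|$, where
\[
\rmd Y=\big(b(s,Y)-C\eps\bs^{-1}{\rm sign}(Y)\big)\rmd s+\rmd B .
\]
Lemma~\ref{lem:product} gives $\E w_t(Y_t)\le C\bt$, and hence $\E^0\exp\big(\sum_iw_t(x_i)\big)\le(1+C\bt)^k$. We have $Q_t\le C\sum_iw_t(x_i)/(k\bt)$. By Jensen's inequality, $\E^0e^{\mu Q_t}\le e^{C\mu}$ for $0\le\mu\le ck\bt$. Since $k\bt\ge k^{1/3}$, it follows that $\E^0\exp(2\alpha|Q_t-1|\log k)\le k^{C\alpha}$ once $k$ is large in terms of $\alpha$. By \eqref{eq:Q},
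\[
\P^0\big(|Q_t-1|>1/\log k\big)\le C_q(k^{-1/6}\log k)^q\qquad\text{for every }q .
\]
We split the expectation according to this event and apply Cauchy--Schwarz. For bounded $k$ the claim is trivial, because $Q_t\le C/\bT$.
\end{proof}

\begin{lemma}\label{lem:R}
For $t\le T$ we have $|\E^0R_t|\le C\eps^2\bt^{-3/4}$.
\end{lemma}

\begin{proof}
Let $\widetilde Q_s=\frac1k\sum_iA_s(x_i(s))-1$, so that $\widetilde Q_0=0$. The drift of $\widetilde Q_sF_s(H_s)$ is
\[
F_s(H)\,\frac1k\sum_ie_iA_s'(x_i)+F_s'(H)\,\frac1k\sum_i(h'A_s')(x_i)+\big(\tfrac12F_s''+bF_s'\big)(H)\,\widetilde Q_s(Q_s-1).
\]
The functions $aA_s'\in\bs^{-2}\cW_s$ and $h'A_s'\in\eps\bs^{-2}\cW_s$ are odd, and $\E A_s(X_s)=1$. Lemma~\ref{lem:average}, with \eqref{eq:ei} and \eqref{eq:Q}, therefore gives
\[
\Big\|\frac1k\sum_ie_iA_s'(x_i)\Big\|_4\le\frac{C\eps^2}{\bs^2},\qquad\Big\|\frac1k\sum_i(h'A_s')(x_i)\Big\|_4\le\frac{C\eps^2}{\bs^{3/2}},\qquad\big\|\widetilde Q_s(Q_s-1)\big\|_4\le\frac{C\eps^2}{\bs}\,.
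\]
By Lemma~\ref{lem:H}, $\|w_s(H_s)\|_{4/3}\le C\bs^{3/4}$. So the drift has expectation $O(\eps^2\bt^{1/2}\bs^{-9/4})$, and $\E^0[\widetilde Q_tD(t,H_t)]=O(\eps^2\bt^{-3/4})$. By \eqref{eq:Q} and H\"older's inequality, replacing $\widetilde Q_t$ by $Q_t-1$ produces an error of the same order.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
Fix a control $u$, and let $\beta=\gamma(T)$. On $[T,1]$ we use \eqref{eq:ansatz} with $\varphi=\beta^{-1}\log(2\cosh\beta x)$. This function dominates $|x|$. The right side of \eqref{eq:ansatz} equals $\frac Q2(\beta-\gamma)/\cosh^2(\beta H)$, which is non-positive. The constant controls $\pm1$ in \eqref{eq:verif} show that $\Phi(T,x)-\nu(T)/2\ge|x|$. Hence, at time $T$, the new function exceeds $\Psi$ by at most
\[
R_*:=\beta^{-1}\log\big(1+e^{-2\beta|H_T|}\big)\le C\bT^{1/2}w_T(H_T),
\]
where we used Lemma~\ref{lem:pde}(d). By \eqref{eq:verif} on the two time intervals, the payoff of $u$ is at most
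\begin{equation}\label{eq:payoff}
\Psi(0,0)+\int_0^T\E R_t\,\rmd t+\E R_*-\Gamma,\qquad\Gamma:=\frac12\,\E\int_0^T\gamma|u-\nabla\Psi|^2\rmd t .
\end{equation}
Here $\Psi(0,0)=\Phi(0,0)-\frac12\nu(0)+k\Phi(0,\eps)$. It remains to show that the other three terms add up to at most $C\eps^2$.

By Girsanov's theorem and the monotonicity of $\gamma$, the law of $x$ on $[0,t]$ has relative entropy at most $\gamma(t)\Gamma$ with respect to $\P^0$. Let $Z$ be a bounded function of $x(t)$, where $0<t\le T$, and let $\mu>0$. The entropy inequality and $e^y\le1+y+y^2e^{|y|}$ give
\begin{equation}\label{eq:entropy}
\E Z\le\mu\Gamma+\frac\mu{\gamma(t)}\log\E^0e^{\gamma(t)Z/\mu}\le\mu\Gamma+\E^0Z+\frac{\gamma(t)}\mu\,\E^0\big[Z^2e^{\gamma(t)|Z|/\mu}\big].
\end{equation}

First take $Z=R_*$ and $\mu=1/2$. Since $0\le\beta R_*\le\log2$, Lemma~\ref{lem:H} gives
\[
\E R_*\le\Gamma/2+C\,\E^0R_*\le\Gamma/2+C\eps^2 .
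\]

Next take $Z=R_t$ and
\[
\mu=\mu(t)=\frac1{16\,\bt^{3/4}}+\frac1{4\,\bt\log k},\qquad\text{so that}\qquad\int_0^T\mu\le\frac12 .
\]
We have $|R_t|\le C\bt^{-1/2}|Q_t-1|w_t(H_t)$. Therefore $\gamma|R_t|/\mu\le C|Q_t-1|\log k$, and also $\gamma/\mu\le C\bt^{1/4}$. By H\"older's inequality, \eqref{eq:Q} and Lemma~\ref{lem:H}, the last term of \eqref{eq:entropy} is at most
\[
C\bt^{-3/4}\,\|Q_t-1\|_{32}^2\,\big\|e^{C|Q_t-1|\log k}\big\|_{16}\,\|w_t(H_t)\|_{8/7}\le C\eps^2\bt^{-7/8}.
\]
Together with Lemma~\ref{lem:R}, this gives $\int_0^T\E R_t\,\rmd t\le\Gamma/2+C\eps^2$. We substitute both bounds in \eqref{eq:payoff} and take the supremum over $u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper} and the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $\MCUT\le k/2$, we may assume that $k$ is large. The function $\Phi(0,\cdot)$ is even with bounded fourth derivative, and $a(0,0)=\nu(0)$. Hence
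\[
\frac k2\big(\Phi(0,\eps)-\Phi(0,0)\big)=\frac14\nu(0)+O(\eps^2).
\]
By \eqref{eq:ident}, $\E D(t,X_t)=\nu(t)-\bt\gamma(t)$, whose integral over $[0,1]$ is $2\int_0^1t\gamma(t)\rmd t-\nu(0)$. Propositions~\ref{prop:edge} and~\ref{prop:star} now give
\[
\sS-\frac k2\sL\le\Phi(0,0)-\frac12\int_0^1t\gamma(t)\rmd t+C\eps^2=\Ps+\frac Ck\,.
\]
By Proposition~\ref{prop:interp}, the configuration model satisfies $\limsup_n\E\,\MCUT(G_n)\le\Ps\sqrt k+C/\sqrt k$. A switching changes $n\MCUT$ by at most $4$, so $\MCUT(G_n)$ concentrates by Azuma's inequality. The probability that $G_n$ is simple and has girth at least a fixed number is bounded away from zero \cite{Wor99}. Conditioning on this event proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Let $r=\lfloor L^{1/3}\rfloor$ and $N=\lfloor L/r\rfloor-1$. Give an independent uniform sign to every vertex that lies on a cycle of length at most $2r$. On the graph induced by the other vertices, run the algorithm of Theorem~\ref{thm:main} with $J\equiv1$ or $J\equiv-1$. The resulting algorithm is balanced and has radius at most $r(N+1)\le L$. Edges that meet a removed vertex contribute zero in expectation.

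The new degrees satisfy $d_v'\le k$ and $\sum_vd_v'\ge(1-2\eta)kn$. At most $2\eta n$ remaining vertices have $d_v'<k/2$. Hence
\[
(1-2\eta)n\sqrt k\le\sum_v\sqrt{d_v'}\le n\sqrt k,\qquad\sum_v(d_v')^{-1/2}\le n\sqrt{2/k}+2\eta n .
\]
Since $1-\kappa$ and $1/N$ are $O(L^{-2/3})$, Theorem~\ref{thm:main} gives \eqref{eq:regular}.

For fixed $k$ and $L$, each label affects a bounded number of outputs. By the bounded differences inequality, $U_G(\bsig)$ and $\frac1n\sum_v\sigma_v$ are within $o(1)$ of their means with high probability. In particular, flipping $o(n)$ spins turns $\bsig^1$ into an exact bisection. For $G_{n,k}$ we may take $\eta=o(1)$. The remaining claims follow from the choice $L=8\lceil k^{3/2}\rceil$ and Theorem~\ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extremal}]
The lower bound follows from Theorem~\ref{thm:main} by letting $N\to\infty$ and then $r\to\infty$. For the upper bound, take a disjoint union of regular graphs of large girth, with a fraction $\P(d=k)+o(1)$ of the vertices in the $k$-regular part. For $k\ge3$ these graphs are supplied by Theorem~\ref{thm:upper}. For $k\le2$ we use a matching or a long cycle, and enlarge $C$.
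\end{proof}

\end{document}
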